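\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A quasi-plane of infinite Lipschitz dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a quasisymmetric image of the plane may have infinite Lipschitz dimension. This answers a question of G.~C.~David. The example exists in every dimension $n\geq 2$, is geodesic and Ahlfors regular, and comes from a strong $A_\infty$ weight. It admits a mapping of bounded length distortion into a Banach space exactly when that space fails the Radon--Nikod\'ym property.
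\end{abstract}

\maketitle

\section{Introduction}

Lipschitz light mappings and the Lipschitz dimension were introduced by Cheeger and Kleiner \cite{CK}, who proved that compact spaces of Lipschitz dimension one embed into $L^1$. The dimension has since been computed for trees, carpets, Carnot groups and quasi-arcs, see \cite{David,Freeman,FG}.

\medskip\noindent
{\bf Lipschitz dimension.}
A Lipschitz mapping $f:X\to Y$ between metric spaces is {\em Lipschitz light} if there is $C$ with the following property: whenever $r>0$ and $E\subset Y$ has diameter at most $r$, every finite sequence in $f^{-1}(E)$ with steps of length at most $r$ has diameter at most $Cr$. The {\em Lipschitz dimension} of $X$ is the least $N$ for which there is a Lipschitz light mapping $X\to\R^N$. It is infinite if there is no such $N$.

\medskip\noindent
{\bf Length distortion.}
A mapping $f:X\to Y$ has {\em bounded length distortion} (is BLD) if for some $M\geq1$
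\begin{equation}\label{bld}
M^{-1}\ell(\gamma)\leq\ell(f\circ\gamma)\leq M\ell(\gamma)
\end{equation}
for all curves $\gamma$ in $X$, see \cite{LeDonne}. It is {\em weak BLD} if \eqref{bld} holds for all rectifiable curves, see \cite{HM}.

\medskip
Two points of a connected set can be joined within that set by a sequence with arbitrarily short steps. A Lipschitz light mapping therefore satisfies
\begin{equation}\label{conn}
\diam E\leq C\diam f(E)\quad\text{for all connected sets $E\subset X$.}
\end{equation}
Applying \eqref{conn} to subarcs, we see that Lipschitz light mappings are BLD.

We need some more terminology. A homeomorphism $f$ is {\em $\eta$-quasisymmetric} if $d(x,y)\leq t\,d(z,y)$ implies $d(f(x),f(y))\leq\eta(t)\,d(f(z),f(y))$, where $\eta$ is a homeomorphism of $[0,\infty)$. A {\em quasi-plane} is a quasisymmetric image of $\R^2$. An unbounded space is {\em Ahlfors $n$-regular} if it carries a measure for which balls of radius $R$ have measure comparable to $R^n$. Following David and Semmes \cite{DS}, $\omega$ is a {\em strong $A_\infty$ weight} on $\R^n$ if $\omega\,dx$ is doubling and
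$$
D_\omega(x,y)=\Big(\int_{B(x,|x-y|)\cup B(y,|x-y|)}\omega\Big)^{1/n}
$$
is comparable to a metric. A {\em slice} of a bounded set $S$ in a Banach space $V$ is a set $\{a\in S:\phi(a)>\sup\phi(S)-t\}$ with $\phi\in V^*$ and $t>0$. The space $V$ has the {\em Radon--Nikod\'ym property} (RNP) if every nonempty bounded set has slices of arbitrarily small diameter. This holds for all reflexive spaces, and it implies that Lipschitz mappings from open subsets of $\R^n$ into $V$ are differentiable a.e. \cite[Chapters 5 and 6]{BL}.

A quasisymmetric image of a Euclidean space of high dimension can have infinite Lipschitz dimension. Indeed, the Heisenberg group has infinite Lipschitz dimension \cite{David}, and by a theorem of Semmes \cite{Semmes2} it embeds in a strong $A_\infty$ deformation of some $\R^n$. This route is closed in low dimensions, and David \cite[Section~8]{David} asked two questions: does every quasi-arc have Lipschitz dimension one, and does every quasi-plane have finite Lipschitz dimension? Freeman \cite{Freeman} answered the first question in the positive. As far as we know, the second has remained open.

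The closest result in the plane is that of Laakso \cite{Laakso}; see also \cite{DPT}. He found a strong $A_\infty$ deformation of $\R^2$ with no bi-Lipschitz embedding into any uniformly convex Banach space. His obstruction comes from graphs which themselves have Lipschitz dimension one, so it does not rule out Lipschitz light mappings. The next theorem rules out a much larger class.

\begin{theorem}\label{space}
For every $n\geq2$ and $\eps>0$ there is a geodesic metric $d$ on $\R^n$ such that $X=(\R^n,d)$ has the following properties.
\begin{itemize}
\item[(a)] The identity $\R^n\to X$ is $\eta$-quasisymmetric with $\eta(t)=(1+\eps)\max\{t,t^{1+\eps}\}$.
\item[(b)] $X$ is Ahlfors $n$-regular, and $d$ is comparable to $D_\omega$ for a bounded strong $A_\infty$ weight $\omega$ that belongs to the Muckenhoupt class $A_p$ for every $p>1$.
\item[(c)] There is no weak BLD mapping from $((0,1)^n,d)$ into a Banach space with the RNP.
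\end{itemize}
\end{theorem}

Lipschitz light mappings are BLD, and David--Semmes regular mappings are Lipschitz light \cite[Lemma~8.9]{David}. Hence Theorem~\ref{space} gives our main result at once.

\begin{theorem}\label{main}
For every $n\geq2$ there is an Ahlfors $n$-regular geodesic space, quasisymmetric to $\R^n$, that has infinite Lipschitz dimension. It admits neither a Lipschitz light nor a regular mapping into any Banach space with the RNP. In particular, a quasi-plane may have infinite Lipschitz dimension.
\end{theorem}

The class of targets in Theorem~\ref{space} cannot be enlarged by a single Banach space.

\begin{theorem}\label{converse}
The space $X$ constructed in the proof of Theorem~\ref{space} admits a BLD mapping into every Banach space that fails the RNP.
\end{theorem}

A smooth Riemannian manifold always has a length preserving mapping into a Euclidean space \cite[2.4.11]{Gromov}. Nevertheless, smoothness does not make the Lipschitz dimension finite.

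\begin{theorem}\label{smooth}
For every $n\geq2$ there is a smooth, complete, conformally flat Riemannian metric on $\R^n$ which is Ahlfors $n$-regular, is quasisymmetric to the Euclidean metric, and has infinite Lipschitz dimension.
\end{theorem}

\begin{remark}
Theorem~\ref{space} is sharp in two more ways. It fails for $n=1$ by Freeman's theorem. It also fails with $A_1$ in place of $A_p$, because deformations by $A_1$ weights admit bi-Lipschitz embeddings into Euclidean spaces \cite{Semmes1}.
\end{remark}

\begin{remark}
Le Donne \cite{LeDonne} conjectured that compact length spaces of finite Hausdorff dimension have BLD embeddings into Euclidean spaces. Oleinik \cite{Oleinik} proved a version for mappings that need not be continuous. Our metric is $\Z^n$-periodic, so as a by-product the conjecture fails even for the Ahlfors regular torus $X/\Z^n$.
\end{remark}

\begin{remark}
Together, Theorems~\ref{space} and~\ref{converse} characterize the RNP by means of one quasi-plane. This should be compared with the work of Ostrovskii \cite{O1,O2}, who characterized the RNP by thick families of geodesics depending on the Banach space. His question about a single test space concerns bi-Lipschitz embeddings, and we do not address it.
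\end{remark}

Our starting point is an argument of Haj{\l}asz and Malekzadeh \cite{HM}. At a density point of a set on which the derivative is continuous, they select from a thin cone a segment that lies mostly in that set. In this way the lower bound in \eqref{bld} becomes a lower bound for the derivative, with no need for the mapping to be open or discrete. We observe that the argument works for Banach space targets and for degenerate weights (Lemma~\ref{derivative}). It shows that a weak BLD mapping on $X$ is infinitesimally bi-Lipschitz, with a uniform constant, at almost every point. This gives back the separation of diamonds on which Laakso's argument depends, and which the mapping could otherwise destroy by folding.

We then build a weight that is incompatible with such derivatives. It drops by the factor $\cos\alpha$ on each of a family of nested thin tubes, and the direction of the tubes turns by $\pm\alpha$ from one generation to the next. The normalized directional derivatives then form a bounded set without small slices. Increasing a stretch in nested thin regions is an idea familiar from \cite{BK,Laakso}, and the passage from diamonds to the RNP is in the spirit of \cite{O1}. The proof of Theorem~\ref{converse} combines one-dimensional convex integration \cite{Gromov} with Petrunin's way of keeping lengths in an inverse limit \cite{Petrunin}.

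Banach spaces are real. The Euclidean norm and the Lebesgue measure are both denoted by $|\cdot|$, and $e_1,\dots,e_n$ is the standard basis. The symbols $B(x,r)$ and $\dist$ refer to the Euclidean metric when used in $\R^n$, while $B_d$ and $\ell_d$ are balls and lengths in the metric $d$. We write $\Omega=(0,1)^n$.

\section{Proof of Theorem~\ref{space}}\label{sec2}

Fix $\alpha\in(0,\pi/3]$ so small that $\theta=\cos\alpha$ satisfies $\theta^{-5}\leq1+\eps$ and $\log_2(1/\theta)\leq\eps$. Note that $1/2\leq\theta<1$. For a unit vector $u$ in the plane spanned by $e_1,e_2$, let $u^+$ and $u^-$ be its rotations in that plane by $\alpha$ and $-\alpha$. Then
\begin{equation}\label{mid}
u^++u^-=2\theta u,\qquad |u^+-u^-|=2\sin\alpha,\qquad u^\pm\cdot u=\theta .
\end{equation}
Let $\delta$ be a negative power of $2$ so small that
\begin{equation}\label{delta}
\delta\leq1/80,\qquad \sqrt n\,\delta<1,\qquad e^{-80\delta}\theta-320\delta\geq\theta^2 .
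\end{equation}
Put $r_0=\infty$, $r_1=1$, and for $j\geq1$
$$
\delta_j=2^{-j}\delta,\qquad \rho_j=\delta_jr_j,\qquad r_{j+1}=\delta_j\rho_j .
$$
A {\em cube of stage $j$} is a closed dyadic cube of side $r_j$.

\medskip\noindent
{\bf The tubes.}
We define tubes, their collars, and functions $k_j,u_j$ by induction. The number $k_j(x)$ will count the tubes of stages at most $j$ that contain $x$, and $u_j(x)$ will be the direction of the last of them. We start with $k_0\equiv0$ and $u_0\equiv e_1$.

A cube $Q$ of stage $j$ is {\em free} if it meets no collar of an earlier stage. Each collar will contain the boundary of its tube, so $k_{j-1}$ and $u_{j-1}$ take constant values $k$ and $u$ on a free cube $Q$. Let $v_Q=u^+$ if $j$ is even and $v_Q=u^-$ if $j$ is odd. Let $I_Q$ be the segment of length $r_j/4$ and direction $v_Q$ centered at the center $c_Q$ of $Q$. With $\tau_Q(x)=\dist(x,I_Q)/\rho_j$ define
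$$
T_Q=\{\tau_Q\leq5\},\qquad C_Q(s)=\{|\tau_Q-5|\leq s\},\qquad H_Q=\{\tau_Q\leq10\}.
$$
We call $T_Q$ the {\em tube}, $C_Q(4)$ the {\em collar} and $H_Q$ the {\em hull} of $Q$. On $T_Q$ we put $k_j=k+1$ and $u_j=v_Q$. Outside the tubes of stage $j$ we put $k_j=k_{j-1}$ and $u_j=u_{j-1}$. The construction is $\Z^n$-periodic, and distinct collars are disjoint. (The collars are needed only for Theorem~\ref{converse}.)

We record three properties. Since $\delta_j\leq1/80$,
\begin{equation}\label{P1}
H_Q\subset\overline B(c_Q,r_j/4),\qquad
|H_Q|\leq\Big(\frac{r_j}{4}+20\rho_j\Big)(20\rho_j)^{n-1}\leq10\delta_j|Q| .
\end{equation}
Next, a free cube of a later stage is disjoint from $\partial T_Q$, so if it meets $T_Q$ then it is contained in $T_Q$. Hence, for $l>j$,
\begin{equation}\label{P2}
\text{the hulls of stage $l$ cover a part of $T_Q$ of measure at most $10\delta_l|T_Q|$.}
\end{equation}
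Finally, the boundaries of two distinct tubes of stages at most $j$ are at distance at least $r_j/4$. Indeed, one of them avoids the interior of the cube of the other, and \eqref{P1} applies. A closed ball of radius less than $r_j/8$ thus meets at most one of these boundaries, and so
\begin{equation}\label{P3}
|k_j(x)-k_j(y)|\leq1\quad\text{if $|x-y|<r_j/8$.}
\end{equation}

\medskip\noindent
{\bf The metric.}
For $x,h\in\R^n$ let
$$
N_j(x,h)=\theta^{k_j(x)}\max\{|h|,\ \theta^{-1}|h\cdot u_j(x)|\}.
$$
This is a norm in $h$, and
\begin{equation}\label{conformal}
\theta^{k_j(x)}|h|\leq N_j(x,h)\leq\theta^{k_j(x)-1}|h| .
\end{equation}
In particular $N_j\leq N_{j-1}$. For a Euclidean Lipschitz curve $\gamma$ put $L_j(\gamma)=\int N_j(\gamma,\gamma')\,dt$, and let $d_j(x,y)$ be the infimum of $L_j$ over such curves from $x$ to $y$. The metrics $d_j$ decrease, and we define $d=\lim_jd_j$. Clearly $\ell_d(\gamma)\leq L_j(\gamma)$ for all $j$, and $d(x,y)\leq\theta^{-1}|x-y|$.

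For $r>0$ let $i(r)\geq0$ be the integer $i$ with $r_{i+1}\leq8r<r_i$. Put
$$
W(y,r)=\theta^{k_{i(r)}(y)},\qquad k(y)=\lim_jk_j(y),\qquad w(y)=\theta^{k(y)},
$$
where $\theta^\infty=0$. As $r$ decreases to $0$, $W(y,r)$ decreases to $w(y)$.

\begin{lemma}\label{distance}
If $r=|x-y|>0$, then
$$
\theta^2W(y,r)\,r\leq d(x,y)\leq\ell_d([x,y])\leq\theta^{-2}W(y,r)\,r .
$$
\end{lemma}

\begin{proof}
We first show that the tubes of one stage create almost no shortcuts:
\begin{equation}\label{onestep}
d_{j-1}(x,y)\leq(1+80\delta_j)\,d_j(x,y)+20\,\theta^{k_{j-1}(y)}\rho_j .
\end{equation}
Let $Q$ be a free cube of stage $j$, let $k$ be the value of $k_{j-1}$ on $Q$, and let $v=v_Q$. Everywhere on $Q$, both inside and outside $T_Q$, we have $N_j(\cdot,h)\geq\theta^k|h\cdot v|$. Also $N_{j-1}(\cdot,v)=\theta^k$ on $Q$ by \eqref{mid}. If $p,q\in T_Q$, then $q-p=tv+z$ with $z\perp v$ and $|z|\leq10\rho_j$. Hence for any Lipschitz curve $\sigma$ in $Q$ from $p$ to $q$,
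\begin{equation}\label{replace}
L_{j-1}([p,q])\leq\theta^k|t|+10\,\theta^{k-1}\rho_j\leq L_j(\sigma)+20\,\theta^k\rho_j .
\end{equation}

Let $\gamma$ be a Lipschitz curve from $x$ to $y$. Follow it until it first meets a tube $T_Q$ of stage $j$, at a point $p$. Then follow it until it first meets $\partial Q$ or ends. Let $q$ be its last point in $T_Q$ during this visit, and replace the part between $p$ and $q$ by the segment $[p,q]$. Repeat this with the rest of the curve.

If a visit ends on $\partial Q$, then by \eqref{P1} the part from $q$ to $\partial Q$ has Euclidean length at least $r_j/4$. So there are finitely many visits. Moreover, the $L_j$-length of this part is at least $\theta^kr_j/4$, and the error $20\,\theta^k\rho_j$ in \eqref{replace} is at most $80\delta_j$ times that length. Only the last visit can end elsewhere, and in that case $y\in Q$ and $k=k_{j-1}(y)$. On the parts of $\gamma$ that were not replaced, $N_j=N_{j-1}$ except at the endpoints. Adding up the lengths gives \eqref{onestep}.

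Now let $i=i(r)$ and $\kappa=k_i(y)$. By \eqref{P3}, $|k_i-\kappa|\leq1$ on $\overline B(y,r)$. Therefore
$$
\ell_d([x,y])\leq L_i([x,y])\leq\theta^{\kappa-2}r,\qquad d_i(x,y)\geq\theta^{\kappa+1}r .
$$
We have $\sum_{j>i}\rho_j\leq2\delta r_{i+1}\leq16\delta r$, and $k_{j-1}(y)\geq\kappa$ for $j>i$. Iterating \eqref{onestep} we get
$$
\theta^{\kappa+1}r\leq d_i(x,y)\leq e^{80\delta}\big(d(x,y)+320\,\delta\,\theta^\kappa r\big).
$$
By \eqref{delta}, $d(x,y)\geq\theta^{\kappa+2}r$.
\end{proof}

Thus $d$ is a metric inducing the Euclidean topology. It is proper because $W(y,r)=1$ for $r\geq1/8$. It is a length metric because $\ell_d\leq L_j$ for all $j$. Hence it is geodesic.

\medskip\noindent
{\bf Proof of (a) and (b).}
If $s\leq r$, then $i(s)-i(r)$ is the number of $j$ with $8s<r_j\leq8r$, which is at most $1+\log_2(r/s)$. Consequently
\begin{equation}\label{slow}
1\leq\frac{W(y,r)}{W(y,s)}\leq\theta^{-1}\Big(\frac rs\Big)^{\eps}.
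\end{equation}
With $t=|x-y|/|z-y|$, Lemma~\ref{distance} and \eqref{slow} give
\begin{equation}\label{qs}
\frac{d(x,y)}{d(z,y)}\leq\theta^{-4}t\quad\text{if $t\leq1$},\qquad
\frac{d(x,y)}{d(z,y)}\leq\theta^{-5}t^{1+\eps}\quad\text{if $t\geq1$}.
\end{equation}
This proves (a).

Let $\omega=w^n$. We claim that for every real $s$ and every ball $B=B(y,r)$,
\begin{equation}\label{averages}
C^{-1}W(y,r)^s\leq\frac1{|B|}\int_Bw^s\leq C\,W(y,r)^s,\qquad C=C(n,s).
\end{equation}
By the Cauchy--Schwarz inequality, the upper bound for $-s$ implies the lower bound for $s$. So it suffices to prove the upper bound. Let $i=i(r)$. For $s\geq0$ the bound follows from \eqref{P3} and $k\geq k_i$.

For $s<0$ put $\lambda=\theta^s>1$, and let $U_j$ be the union of the tubes of stage $j$. Cubes of stages $j>i$ that meet $B$ lie in $B(y,(1+8\sqrt n)r)$. By \eqref{P1} and repeated use of \eqref{P2},
$$
|B\cap U_{j_1}\cap\dots\cap U_{j_m}|\leq(1+8\sqrt n)^n|B|\prod_{l=1}^m10\delta_{j_l}
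\quad\text{for $i<j_1<\dots<j_m$.}
$$
Expanding the product $\lambda^{k-k_i}=\prod_{j>i}(1+(\lambda-1)\chi_{U_j})$, we obtain
$$
\int_B\lambda^{k-k_i}\leq(1+8\sqrt n)^ne^{10\lambda\delta}|B| .
$$
Since $w^s=\theta^{sk_i}\lambda^{k-k_i}$, this and \eqref{P3} prove \eqref{averages}.

The choices $s=n$ and $s=-n/(p-1)$ in \eqref{averages} show that $\omega\in A_p$. The measure $\omega\,dx$ of $B(y,r)$ is comparable to $(W(y,r)r)^n$. So this measure is doubling by \eqref{slow}, and $D_\omega$ is comparable to $d$ by Lemma~\ref{distance}. Given $y$ and $R>0$, choose $x$ with $d(x,y)=R$ and let $r=|x-y|$. By \eqref{qs},
$$
B(y,\theta^4r)\subset B_d(y,R)\subset B(y,\theta^{-4}r).
$$
Hence the measure of $B_d(y,R)$ is comparable to $R^n$. This proves (b).

\medskip\noindent
{\bf Proof of (c).}
Suppose that $V$ has the RNP and that $f:(\Omega,d)\to V$ is weak BLD with constant $M$. Put $L=M\theta^{-2}$. By Lemma~\ref{distance}, if $x,y\in\Omega$ and $r=|x-y|>0$, then
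\begin{equation}\label{segments}
L^{-1}w(x)\,r\leq\ell(f|_{[x,y]})\leq L\,W(x,r)\,r .
\end{equation}
In particular $f$ is $L$-Lipschitz in the Euclidean metric, so it is differentiable a.e. The next lemma is the argument of \cite{HM}, adapted to our setting.

\begin{lemma}\label{derivative}
For a.e. $x\in\Omega$ and all $h\in\R^n$,
\begin{equation}\label{pointwise}
L^{-1}w(x)|h|\leq\|Df(x)h\|\leq L\,w(x)|h| .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{segments} as $r\to0$. The derivative is measurable and has separable range. By Lusin's theorem it suffices to prove the lower bound at a density point $x$ of a compact set $K\subset\Omega$ on which $Df$ exists and is continuous.

Let $c=L^{-1}w(x)$, and suppose that $\|Df(x)h_0\|<\beta<c$ for a unit vector $h_0$. There is a spherical cap $\Sigma$ around $h_0$ such that $\|Df(y)h\|<\beta$ for all $h\in\Sigma$ and all $y\in K$ close to $x$. Let $\sigma=(c-\beta)/(2L)$. For all small $R>0$,
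$$
|B(x,R)\setminus K|<\HH^{n-1}(\Sigma)\int_0^{\sigma R}t^{n-1}\,dt .
$$
Integration in polar coordinates then yields $h\in\Sigma$ for which the set $\{t\in[0,R]:x+th\notin K\}$ has measure at most $\sigma R$. The speed of $t\mapsto f(x+th)$ is at most $L$ a.e. on this set, and less than $\beta$ on the rest of $[0,R]$. The length of this curve is therefore at most $\beta R+L\sigma R<cR$, contrary to \eqref{segments}.
\end{proof}

Let $P$ be the set of points of $\Omega$ that lie in no collar and in only finitely many hulls. By \eqref{P1}, $|P|\geq1-10\delta>0$. Let $G$ be the set of points of $P$ at which $Df$ exists and \eqref{pointwise} holds, so that $|P\setminus G|=0$. For $x\in P$ the sequences $k_j(x)$ and $u_j(x)$ are eventually constant. We denote the limit of the second by $u(x)$.

If $x\in P$ and $j$ is large, then every cube of stage $j$ containing $x$ is free. To see this, choose $j_0$ such that $x$ lies in no hull of stage $j_0$ or later. The collars of stages below $j_0$ form a closed set, so they are at a positive distance from $x$. A collar of stage $l$ with $j_0\leq l<j$ is at distance more than $\rho_l\geq\rho_{j-1}>\sqrt n\,r_j$ from $x$.

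For $x\in G$ define
$$
a_\pm(x)=\theta^{-k(x)}Df(x)\,u(x)^\pm,\qquad S=\{a_+(x),a_-(x):x\in G\}.
$$
By \eqref{mid} and \eqref{pointwise},
\begin{equation}\label{apart}
\|a_\pm(x)\|\leq L,\qquad\|a_+(x)-a_-(x)\|\geq2L^{-1}\sin\alpha .
\end{equation}
Thus $S$ is nonempty and bounded. To contradict the RNP, it suffices to show that every slice of $S$ contains both $a_+(y)$ and $a_-(y)$ for some $y\in G$.

Let $\phi\in V^*$, $t>0$ and $s=\sup\phi(S)$. Choose $a\in S$ with $\phi(a)>s-t/2$. We assume that $a=a_+(x)$; for $a=a_-(x)$ replace even stages by odd ones below. Write $k=k(x)$ and $v=u(x)^+$. For large even $j$, let $Q\subset\Omega$ be a cube of stage $j$ containing $x$. It is free, $k_{j-1}=k$ on $Q$, and $v_Q=v$. Consider the cylinder
$$
Z_j=\{c_Q+\xi v+z:\ |\xi|\leq r_j/8,\ z\perp v,\ |z|<\rho_j\}\subset T_Q\setminus C_Q(4).
$$
It is a union of segments in direction $v$, of length $r_j/4$, lying within distance $\sqrt n\,r_j$ of $x$. Since $f$ is differentiable at $x$, the increment of $f$ along each of them is $(r_j/4)Df(x)v+o(r_j)$, uniformly over the segments. By Fubini's theorem,
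\begin{equation}\label{mean}
\frac1{|Z_j|}\int_{Z_j}\phi\big(\theta^{-k}Df(y)v\big)\,dy\longrightarrow\phi(a).
\end{equation}

The integrand is bounded independently of $j$. Since $|T_Q|\leq C(n)|Z_j|$, \eqref{P2} shows that the hulls of stages later than $j$ cover a fraction of $Z_j$ that tends to $0$. Each of the remaining points $y\in Z_j$ belongs to $P$ and has $k(y)=k+1$ and $u(y)=v$. So by \eqref{mean}, for large $j$ there is such a point $y\in G$ with $\phi(\theta^{-k}Df(y)v)>s-t/2$. By \eqref{mid},
$$
\frac{a_+(y)+a_-(y)}2=\theta^{-k-1}Df(y)(\theta v)=\theta^{-k}Df(y)v .
$$
Both $\phi(a_+(y))$ and $\phi(a_-(y))$ are at most $s$, and their mean exceeds $s-t/2$. Hence both exceed $s-t$. By \eqref{apart}, every slice of $S$ has diameter at least $2L^{-1}\sin\alpha$. This contradiction proves Theorem~\ref{space}, and with it Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{converse}}

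Suppose that $V$ fails the RNP. Then $V$ is infinite-dimensional, so it is isomorphic to $V_0\oplus\mathbb C^n$ for a closed subspace $V_0$, where $\mathbb C^n$ is regarded as a real space. The space $V_0$ also fails the RNP. We will construct a BLD mapping $F=(f,\Phi):X\to V_0\oplus\mathbb C^n$. The component $\Phi$ takes care of the collars, and $f$ takes care of everything else.

We use two known results.
\begin{itemize}
\item A Banach space without the RNP has an equivalent norm whose closed unit ball does not have slices of arbitrarily small diameter (Davis and Phelps \cite{DP}).
\item Let $J,K_0,K_1$ be closed bounded convex sets such that $K_0\subset J$, $\diam K_0<\zeta$, $J\not\subset K_1$, and $J$ lies in the closed convex hull of $K_0\cup K_1$. Then $J$ has a slice of diameter less than $\zeta$ (the Asplund--Namioka--Bourgain lemma \cite[Section~3.4]{Bourgin}).
\end{itemize}
We renorm $V_0$ so that all slices of its closed unit ball $J$ have diameter greater than $5\beta$ for some $\beta\in(0,1)$. Put $b=\beta^2/6$.

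\begin{lemma}\label{loops}
Let $E\subset V_0$ be a finite-dimensional subspace, $p\in J$ and $\zeta>0$. There is a continuous $1$-periodic mapping $q:\R\to J$, with values in a finite-dimensional subspace, such that $\dist(q(t),E)\geq2b$ for all $t$ and $\|\int_0^1q-p\|<\zeta$.
\end{lemma}

\begin{proof}
Let $D$ be the closed convex hull of $\{y\in J:\dist(y,E)>\beta\}$. This set is nonempty by Riesz's lemma. We claim that $D=J$. Since $E$ is finite-dimensional, $J\setminus D$ is covered by finitely many sets $J_1,\dots,J_m$, each the intersection of $J$ with a closed ball of radius $2\beta$. If $D\neq J$, let $l\geq1$ be least such that $D\cup J_1\cup\dots\cup J_l$ has closed convex hull $J$. Apply the second result above with $K_0=J_l$ and with $K_1$ the closed convex hull of $D\cup J_1\cup\dots\cup J_{l-1}$. It gives a slice of $J$ of diameter less than $5\beta$, which is impossible.

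Hence $p$ is within $\zeta/2$ of a convex combination of points $y_1,\dots,y_m\in J$ with $\dist(y_l,E)>\beta$. By Riesz's lemma choose $y_0\in J$ at distance more than $\beta$ from the span of $E,y_1,\dots,y_m$. For $0\leq s\leq1$,
$$
\dist\big((1-s)y_l+sy_0,E\big)\geq\max\{s\beta,\beta-2s\}\geq\beta^2/3=2b .
$$
Let $q$ rest at each $y_l$ for a time close to its coefficient in the convex combination, and let it travel quickly between these points along the segments through $y_0$.
\end{proof}

We will also use the following fact. If $y_1,\dots,y_m\in J$ and each $y_l$ is at distance at least $b$ from the span of the preceding vectors, then for all real $t_1,\dots,t_m$
\begin{equation}\label{triangular}
\max_l|t_l|\leq(1+1/b)^m\Big\|\sum_lt_ly_l\Big\| .
\end{equation}
Indeed, if $R$ is the norm of the sum, then $|t_m|\leq R/b$, so $\|\sum_{l<m}t_ly_l\|\leq(1+1/b)R$, and we can use induction.

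\medskip\noindent
{\bf The approximating mappings.}
Let $\Gamma_j(s)$ be the union of the sets $C_Q(s)$ over free cubes of stages at most $j$. Let $O_j$ be the closed set on which $|\tau_Q-5|\geq1$ for all these cubes. A free cube of stage $j$ is contained in $O_{j-1}$. Define a basis $E^j_1(x),\dots,E^j_n(x)$ of $\R^n$ as
$$
\theta^{-k_j(x)}u_j(x)^+,\quad\theta^{-k_j(x)}u_j(x)^-,\quad\theta^{-k_j(x)}e_3,\ \dots,\ \theta^{-k_j(x)}e_n .
$$
It is locally constant near $O_j$. There is $A=A(n,\alpha)$ such that
\begin{equation}\label{frame}
A^{-1}\theta^{k_j(x)}|h|\leq\sum_i|h_i|\leq A\theta^{k_j(x)}|h|\quad\text{for $h=\sum_ih_iE^j_i(x)$.}
\end{equation}

Fix a smooth $\psi:\R\to[0,1]$ with $\psi=1$ on $(-\infty,4]$ and $\psi=0$ on $[6,\infty)$. On a free cube $Q$ of stage $j$ put
$$
\pi_j(x)=x-\psi(\tau_Q(x))\,z(x),
$$
where $z(x)$ is the component of $x-c_Q$ orthogonal to $v_Q$. Elsewhere put $\pi_j(x)=x$. The mapping $\pi_j$ is $C^1$, commutes with integer translations, and maps each free cube of stage $j$ into itself. Moreover $|\pi_j(x)-x|\leq6\rho_j$ and $\|D\pi_j\|\leq C_1$, with $C_1\geq1$ independent of $j$. On $\{\tau_Q\leq4\}$ its derivative is the orthogonal projection onto $\R v_Q$.

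Put $C_0=2AC_1$. We consider $\Z^n$-periodic $C^1$ mappings $f_j:\R^n\to V_0$ such that
\begin{itemize}
\item[(i)] $\sup\{\|Df_j(x)E_i^j(x)\|:x\in O_j,\ 1\leq i\leq n\}<1$;
\item[(ii)] $\|Df_j(x)\|\leq C_0\theta^{k_j(x)}$ for all $x$.
\end{itemize}
The mapping $f_0=0$ has these properties.

\begin{lemma}\label{step}
There is $c\in(0,1)$, independent of $j$, with the following property. If $f_{j-1}$ satisfies {\rm(i)} and {\rm(ii)} and $\eps_j>0$, then there is $f_j$ satisfying {\rm(i)}, {\rm(ii)}, $\|f_j-f_{j-1}\circ\pi_j\|_\infty\leq\eps_j$, and
\begin{itemize}
\item[(iii)] $\|Df_j(x)h\|\geq c\,\theta^{k_j(x)}|h|$ for all $x\notin\Gamma_j(2)$ and $h\in\R^n$.
\end{itemize}
\end{lemma}

\begin{proof}
We first check that $g=f_{j-1}\circ\pi_j$ satisfies (i) and (ii) at stage $j$. Let $x\in O_j$. Suppose that $\tau_Q(x)\leq4$ for a free cube $Q$ of stage $j$, and let $k$ be the value of $k_{j-1}$ on $Q$. By \eqref{mid}, $D\pi_j(x)$ maps both $E_1^j(x)$ and $E^j_2(x)$ to $\theta^{-k}v_Q$, and it maps the other basis vectors to $0$. The vector $\theta^{-k}v_Q$ is one of the basis vectors of stage $j-1$ at $\pi_j(x)\in Q\subset O_{j-1}$. At all other points of $O_j$ we have $x\in O_{j-1}$, $Dg(x)=Df_{j-1}(x)$, and the basis is unchanged. This gives (i).

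On a free cube of stage $j$, (i) for $f_{j-1}$ and \eqref{frame} give
$$
\|Dg\|\leq AC_1\theta^{k_{j-1}}\leq C_0\theta^{k_j}.
$$
Outside these cubes nothing changes. This gives (ii).

Choose $a\in[1/2,1)$ larger than the supremum in (i) for $g$. Let
$$
c_1=(n2^n)^{-1}(1+1/b)^{-n2^n},\qquad 0<3\zeta<\min\{1-a,\ c_1/2\}.
$$
We now work on the torus $\R^n/\Z^n$. Take a smooth partition of unity whose supports are cubes of very small diameter, less than $\rho_j$, and in which at most $2^n$ functions are nonzero at any point. Keep only those functions $\varphi_m$ whose supports are not contained in $\Gamma_j(2)$. Their sum is at most $1$ everywhere and equals $1$ outside $\Gamma_j(2)$. Their supports are disjoint from $\Gamma_j(1)$, so the basis $E_i=E_i^j$ is constant on each support. We take the supports so small that each $Dg\,E_i$ oscillates by less than $\zeta$ on each of them.

Fix a point $x_m$ in the support of $\varphi_m$. For $x$ in that support let $\xi_{m,i}(x)$ be the coordinates of $x-x_m$ in the basis $E_i$. Order the finitely many pairs $(m,i)$. Apply Lemma~\ref{loops} successively to the points $a^{-1}Dg(x_m)E_i$, and multiply the results by $a$. We obtain periodic mappings $q_{m,i}:\R\to aJ$ whose means $\bar q_{m,i}$ are within $\zeta$ of $Dg(x_m)E_i$. Every value of $q_{m,i}$ is at distance at least $b$ from the span of the values of all preceding mappings. The primitives $P_{m,i}(t)=\int_0^t(q_{m,i}-\bar q_{m,i})$ are bounded. Define
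$$
f_j=g+\frac1\lambda\sum_{m,i}\varphi_m\,P_{m,i}(\lambda\xi_{m,i}).
$$
For large $\lambda$ we have $\|f_j-g\|_\infty\leq\eps_j$, and on $O_j$
\begin{equation}\label{corrugation}
Df_j\,E_i=\Big(1-\sum_m\varphi_m\Big)Dg\,E_i+\sum_m\varphi_m\,q_{m,i}(\lambda\xi_{m,i})+R_i,\qquad\|R_i\|\leq3\zeta .
\end{equation}
Here $R_i=\sum_m\varphi_m(Dg\,E_i-\bar q_{m,i})+O(1/\lambda)$.

The right-hand side of \eqref{corrugation} has norm at most $a+3\zeta<1$, which gives (i). Condition (ii) follows on $O_j$ from (i) and \eqref{frame}, and outside $O_j$ from $f_j=g$.

Finally let $x\notin\Gamma_j(2)$ and $h=\sum_ih_iE_i$. By \eqref{corrugation}, $Df_j(x)h$ differs from
$$
\sum_{m,i}\varphi_m(x)\,h_i\,q_{m,i}(\lambda\xi_{m,i}(x))
$$
by at most $3\zeta\sum_i|h_i|$. This sum has at most $n2^n$ nonzero terms. One of its coefficients has absolute value at least $(n2^n)^{-1}\sum_i|h_i|$. By \eqref{triangular} its norm is at least $c_1\sum_i|h_i|$. Hence (iii) holds with $c=c_1/(2A)$.
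\end{proof}

We apply the lemma inductively, starting with $\eps_1=1$. Once $f_j$ has been chosen, (iii) and the uniform continuity of $Df_j$ provide $s_j\in(0,\rho_j)$ such that
\begin{equation}\label{scale}
\|f_j(p')-f_j(p)\|\geq\frac c2\,\theta^{k_j(p)}s_j\quad\text{if $p\notin\Gamma_j(2)$ and $|p'-p|=s_j$.}
\end{equation}
We then set $\eps_{j+1}=\min\{\eps_j/2,\ c\,\theta^js_j/24\}$. By (ii), $\|f_j-f_{j-1}\|_\infty\leq\eps_j+6C_0\rho_j$, so the $f_j$ converge uniformly to a mapping $f$. By (ii) and \eqref{conformal}, $f_j$ is $C_0$-Lipschitz with respect to $d_j$. Hence $f$ is $C_0$-Lipschitz with respect to $d$.

\medskip\noindent
{\bf The mapping on the collars.}
Fix a smooth function $\chi$ supported in $(1,9)$ and equal to $1$ on $[2,8]$. For a free cube $Q$ of stage $l$, on which $k_{l-1}=k$, put
$$
\Phi_Q(x)=\theta^k\rho_l\,\chi(\tau_Q(x))\,\big(e^{ix_1/\rho_l},\dots,e^{ix_n/\rho_l}\big)\in\mathbb C^n .
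$$
It is supported in the collar of $Q$, and $\|D\Phi_Q\|\leq C\theta^k$. On that collar $k_j\in\{k,k+1\}$ for all $j\geq l$, because later tubes avoid it. The collars are disjoint, so the sum of the $\Phi_Q$ over stages at most $j$ is Lipschitz with respect to $d_j$, with a constant independent of $j$. Hence $\Phi=\sum_Q\Phi_Q$ is Lipschitz with respect to $d$.

If $p\in\Gamma_j(2)$ and $|p'-p|=s_j$, then $p$ and $p'$ lie in the same set $C_Q(3)$. Since $|e^{is}-e^{it}|\geq|s-t|/2$ for $|s-t|\leq1$, we get
\begin{equation}\label{collar}
|\Phi(p')-\Phi(p)|\geq\frac12\,\theta^{k_j(p)}s_j .
\end{equation}

\medskip\noindent
{\bf The lower bound for length.}
The mapping $F=(f,\Phi)$ is Lipschitz on $X$. We give $V_0\oplus\mathbb C^n$ the maximum norm. It suffices to prove that every curve $\gamma:[0,1]\to X$ satisfies
\begin{equation}\label{goal}
\ell(F\circ\gamma)\geq\frac{c\,\theta^2}4\,d(\gamma(0),\gamma(1)),
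\end{equation}
because we can then apply \eqref{goal} to the subcurves of any partition.

Fix $j\geq1$. Choose $m>j$ with $\|f-f_m\|_\infty\leq\eps_{j+1}$, and let $\Pi=\pi_{j+1}\circ\dots\circ\pi_m$. Then
\begin{equation}\label{close}
\|f-f_j\circ\Pi\|_\infty\leq3\eps_{j+1},\qquad|\Pi(x)-x|\leq12\rho_{j+1}.
\end{equation}
Free cubes of stages later than $j$ avoid $\Gamma_j(4)$. Therefore $\Pi(x)\in\Gamma_j(4)$ implies $\Pi(x)=x$.

Let $t_0=0$. Given $t_l$, put $p_l=\Pi(\gamma(t_l))$, and let $t_{l+1}$ be the first later time at which $\Pi\circ\gamma$ is at Euclidean distance $s_j$ from $p_l$. By uniform continuity the process stops at some $t_N$, and then $|\Pi(\gamma(1))-p_N|<s_j$. We claim that for $l<N$
$$
\|F(\gamma(t_{l+1}))-F(\gamma(t_l))\|\geq\frac c4\,\theta^{k_j(p_l)}s_j\geq\frac{c\,\theta^2}4\,d(p_l,p_{l+1}).
$$
If $p_l\notin\Gamma_j(2)$, the first inequality follows from \eqref{scale}, \eqref{close} and $6\eps_{j+1}\leq c\,\theta^js_j/4$. If $p_l\in\Gamma_j(2)$, then $\gamma(t_l)=p_l$ and $\gamma(t_{l+1})=p_{l+1}$, and it follows from \eqref{collar}. The second inequality follows from \eqref{P3} and \eqref{conformal}, since $s_j<r_j/8$. Summing over $l$ and using $d(x,y)\leq\theta^{-1}|x-y|$, we obtain
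$$
\ell(F\circ\gamma)\geq\frac{c\,\theta^2}4\Big(d(\gamma(0),\gamma(1))-\theta^{-1}(s_j+24\rho_{j+1})\Big).
$$
Letting $j\to\infty$ proves \eqref{goal}.\qed

\section{Proof of Theorem~\ref{smooth}}

Repeat the construction of Section~\ref{sec2}, but at stage $j$ place tubes only in those free cubes that lie in the half-space $\{x_1\geq j\}$. We mark the resulting objects with $\flat$. The proofs of Lemma~\ref{distance} and of (a) and (b) did not use that every free cube carries a tube, so they apply to $d^\flat$.

Only finitely many stages affect any bounded set. By \eqref{conformal}, $d^\flat$ is therefore comparable to the length metric with density $w^\flat$. By \eqref{P3}, every point has a neighborhood on which $k^\flat$ differs from its value at that point by at most $1$. A partition of unity thus yields a smooth function $\tilde w$ with $\theta w^\flat\leq\tilde w\leq\theta^{-1}w^\flat$. The Riemannian metric $\tilde w^2|dx|^2$ is bi-Lipschitz equivalent to $d^\flat$. Hence it is complete, Ahlfors $n$-regular and quasisymmetric to the Euclidean metric. It remains to show that $(\R^n,d^\flat)$ has infinite Lipschitz dimension.

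On the cube $\Omega+me_1$, $m\geq1$, the new construction is a translate of the first $m$ stages of the old one. Thus $W^\flat(y+me_1,r)=W(y,r)$ for $y\in\Omega$ and $m\geq i(r)$. By Lemma~\ref{distance}, for any $x,y\in\Omega$ and all sufficiently large $m$,
\begin{equation}\label{translate}
\theta^4d(x,y)\leq d^\flat(x+me_1,y+me_1)\leq\theta^{-4}d(x,y).
\end{equation}

Suppose that $f:(\R^n,d^\flat)\to\R^N$ is Lipschitz light. The mappings $f_m(x)=f(x+me_1)-f(me_1)$ are uniformly Lipschitz in the Euclidean metric, so a subsequence converges uniformly on $\Omega$ to a mapping $f_\infty$. By \eqref{translate}, $f_\infty$ is Lipschitz with respect to $d$. If $E\subset\Omega$ is connected and $x,y\in E$, then \eqref{conn} and \eqref{translate} give $\theta^4d(x,y)\leq C\diam f_m(E)$ for large $m$. In the limit,
$$
\theta^4d(x,y)\leq C\diam f_\infty(E).
$$
Hence $f_\infty:(\Omega,d)\to\R^N$ is BLD, which contradicts Theorem~\ref{space}(c).\qed

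\end{document}
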